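# Existence and non-existence of homogeneous extremals in sub-Riemannian geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podobryaev proved that a homogeneous sub-Riemannian manifold has a normal extremal that is an orbit of a one-parameter group of isometries, provided the Killing form does not vanish on the distribution. He asked whether this hypothesis can be removed. We replace it by a weaker spectral condition, which is necessary and sufficient for orbits of left translations on semisimple groups. Some hypothesis is needed: there is a rank-two structure on $\mathrm{Sp}(4,\mathbb R)$ with no such extremal, even for the full isometry group. Its dimension, 10, is the least possible. In contrast, every homogeneous structure of rank two has a normal geodesic that is an orbit.

## 1. Introduction

Let $M$ be a connected sub-Riemannian manifold of positive dimension with bracket-generating distribution. Let a connected Lie group $G$ act on $M$ transitively and effectively by isometries, and let $K$ be the stabilizer of a point $o$.

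The group $\operatorname{Isom}M$ is a Lie group with compact stabilizers. An isometry is determined by its value and its horizontal differential at one point [CL, Theorem 1.6, Corollary 1.8]. Hence $\mathfrak g$ has an $\operatorname{Ad}K$-invariant inner product, and the Killing form $\kappa$ of $\mathfrak g$ is negative definite on $\mathfrak k$.

Let $D\subset\mathfrak g$ be the preimage of the horizontal space at $o$, and put
$$\mathfrak m=\mathfrak k^{\perp_\kappa},\qquad \Delta=D\cap\mathfrak m .$$
Then $D=\mathfrak k\oplus\Delta$, and $D$ generates $\mathfrak g$.

We distinguish two notions.

* A **homogeneous geodesic** is a nonconstant normal geodesic that is an orbit of a one-parameter subgroup of $G$.
* A **homogeneous extremal** is a normal extremal of nonzero energy that is an orbit in $T^*M$ of a one-parameter subgroup of $G$.

A homogeneous extremal projects to a homogeneous geodesic. The notions agree for geodesics with a unique normal lift, and so they agree in Riemannian geometry. The algebraic criterion of Tóth [T] and Podobryaev [P, Lemma 2] describes homogeneous extremals. If either object exists, then one exists over every point of $M$.

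### Previous results

Kowalski and Szenthe [KS] proved that every homogeneous Riemannian manifold has a homogeneous geodesic. In the sub-Riemannian case, Podobryaev [P, Theorem 5, Corollary 1] constructs a homogeneous extremal if
$$\kappa|_\Delta\ne0,\qquad\text{or}\qquad \ker\kappa=\mathfrak m,\qquad\text{or}\qquad G\text{ is solvable}.$$
He asks whether the condition $\kappa|_\Delta\neq0$ is essential, and suggests that it can be avoided.

The later papers [YAD, AYZZ] study spaces in which all normal extremals are homogeneous. To my knowledge, the existence theorem of [P] has not been improved.

### New results

**Theorem A.** *The space $M=G/K$ has a homogeneous extremal unless both of the following conditions hold.*

*(a) For all $X\in\Delta$ and $Z\in\mathfrak k$,*
$$\det(\lambda-\operatorname{ad}(X+Z))=\det(\lambda-\operatorname{ad}Z).$$
*In particular, every element of $\Delta$ is ad-nilpotent.*

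*(b) There is an epimorphism $\varphi:\mathfrak g\to\mathfrak s$ onto a noncompact simple Lie algebra such that $\varphi(\Delta)$ consists of nilpotent elements and generates $\mathfrak s$.*

*If $G$ is semisimple and $K$ is discrete, then a homogeneous extremal exists if and only if $\Delta$ contains a non-nilpotent element.*

Condition (a) implies $\kappa|_\Delta=0$. Condition (b) fails if $G$ is solvable or $\ker\kappa=\mathfrak m$. So Theorem A contains the result of [P].

It is strictly stronger. For $n\ge3$, the subspace
$$\operatorname{span}(E_{12},E_{23},\dots,E_{n-1,n},E_{n1})$$
generates $\mathfrak{sl}(n,\mathbb R)$ and is totally isotropic for $\kappa$, but it contains a permutation matrix.

**Theorem B.** *There is a left-invariant bracket-generating distribution of rank two on $\mathrm{Sp}(4,\mathbb R)$ with the following property. For every left-invariant metric on it, no normal extremal of nonzero energy is an orbit of a one-parameter subgroup of the full isometry group. Such examples exist in arbitrarily large dimension.*

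**Theorem C.** *Every homogeneous sub-Riemannian manifold of rank two has a homogeneous geodesic.*

**Theorem D.** *If $\dim M\le9$ and $G$ is the identity component of $\operatorname{Isom}M$, then $M$ has a homogeneous extremal.*

Thus, for homogeneous extremals, the unconditional statement suggested in [P] is false, and the least dimension of a counterexample is exactly $10$. Theorems B and C also show that the two notions differ. In particular, the implication (1)$\Rightarrow$(2) of [P, Lemma 2] needs an extra assumption, such as uniqueness of the normal lift.

For the weaker notion, I do not decide whether a homogeneous geodesic always exists. By the theorems above, a homogeneous manifold without one must have rank at least $3$ and dimension at least $10$, and must satisfy (a) and (b).

## 2. Stationary pairs

Let $q$ be the pullback of the metric to $D$, and put $\|\xi\|=q(\xi,\xi)^{1/2}$. This is an $\operatorname{Ad}K$-invariant seminorm with null space $\mathfrak k$. Identify $T_o^*M$ with the annihilator of $\mathfrak k$ in $\mathfrak g^*$.

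**Lemma 1.** *Let $\xi\in D$ and $p\in T_o^*M$. The curve $\gamma(t)=\exp(t\xi)o$ is the normal geodesic with initial covector $p$ if and only if*
$$p(e^{t\operatorname{ad}\xi}\eta)=q(\xi,\eta)\qquad\text{for all }\eta\in D,\ t\in\mathbb R. \tag{1}$$
*In that case its extremal is the orbit $\exp(t\xi)\cdot p$ if and only if $p([\xi,\mathfrak g])=0$.*

*Proof.* Let $\pi:T^*M\to M$ be the projection and $\mu:T^*M\to\mathfrak g^*$ the momentum map. The map $\mu$ is a first integral of the normal Hamiltonian field, and $(\pi,\mu)$ is an injective immersion.

A covector $\lambda(t)$ at $\gamma(t)$ with $\mu(\lambda(t))=p$ exists exactly when $p\circ e^{t\operatorname{ad}\xi}$ annihilates $\mathfrak k$. Its translate to $o$ by $\exp(-t\xi)$ is then $p\circ e^{t\operatorname{ad}\xi}$. So (1) says that $\lambda(t)$ exists and that the Hamiltonian field at $\lambda(t)$ projects to $\dot\gamma(t)$.

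Both this field and $\dot\lambda$ are annihilated by $d\mu$. Hence (1) holds exactly when $\lambda$ is an integral curve. Finally, $\lambda$ is the stated orbit exactly when $p\circ e^{t\operatorname{ad}\xi}=p$ for all $t$. ∎

Call $(\xi,p)\in D\times\mathfrak g^*$ a **stationary pair** if
$$\|\xi\|=p(\xi)=1,\qquad p(\eta)\le\|\eta\|\ \ (\eta\in D),\qquad p([\xi,\mathfrak g])=0. \tag{2}$$
The first two conditions say that $\|\xi\|=1$ and $p|_D=q(\xi,\cdot)$. By Lemma 1 and rescaling, *a homogeneous extremal exists if and only if a stationary pair exists*.

Conditions (1) and (2) also make sense in quotients. Let $\varphi:\mathfrak g\to\bar{\mathfrak g}$ be an epimorphism. Put $\bar{\mathfrak k}=\varphi(\mathfrak k)$ and $\bar D=\varphi(D)$, and give $\bar D$ the quotient seminorm, with bilinear form $\bar q$. This seminorm has null space $\bar{\mathfrak k}$ and is invariant under $\exp\operatorname{ad}\bar{\mathfrak k}$. The space $\bar D$ generates $\bar{\mathfrak g}$.

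**Lemma 2.** *A solution $(\bar\xi,\bar p)$ of (1), or of (2), in $\bar{\mathfrak g}$ with $\|\bar\xi\|=1$ lifts to such a solution in $\mathfrak g$.*

*Proof.* Let $\xi\in D$ be a preimage of $\bar\xi$ of least seminorm. It is $q$-orthogonal to $D\cap\ker\varphi$, so $q(\xi,\eta)=\bar q(\bar\xi,\varphi\eta)$ for all $\eta\in D$. Take $p=\bar p\circ\varphi$. ∎

**Lemma 3.** *Let $\mathfrak r$ be the radical of $\mathfrak g$. If $\mathfrak k+\mathfrak r=\mathfrak g$, then a stationary pair exists.*

*Proof.* Let $\mathfrak r^{(j)}$ be the last term of the derived series of $\mathfrak r$ with $\mathfrak k+\mathfrak r^{(j)}=\mathfrak g$. In $\bar{\mathfrak g}=\mathfrak g/\mathfrak r^{(j+1)}$ we have $\bar{\mathfrak k}\ne\bar{\mathfrak g}=\bar{\mathfrak k}+\mathfrak a$, where $\mathfrak a$ is an abelian ideal. The space $\bar D=\bar{\mathfrak k}+(\bar D\cap\mathfrak a)$ is a subalgebra, so $\bar D=\bar{\mathfrak g}$.

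Choose $\xi\in\mathfrak a$ with $\|\xi\|=1$ and put $p=\bar q(\xi,\cdot)$. Then $[\xi,\mathfrak a]=0$, and $p([\xi,\bar{\mathfrak k}])=0$ by invariance of $\bar q$. So $(\xi,p)$ is stationary, and Lemma 2 applies. ∎

## 3. Proof of Theorem A

Finding homogeneous geodesics as critical points of an invariant function is a classical idea; in [KS, P] the function is the Killing form. We use instead
$$h(\xi)=\sum_\lambda\max(\operatorname{Re}\lambda,0),$$
where $\lambda$ runs over the eigenvalues of $\operatorname{ad}\xi$ with multiplicity. This function is continuous, invariant under automorphisms, and positively homogeneous of degree one.

There are two difficulties. The set $\{\xi\in D:\|\xi\|\le1\}$ is not compact when $\mathfrak k\neq0$, and $h$ is not smooth. The next two lemmas deal with them in turn.

**Lemma 4.** *The function $h$ attains a maximum on $\{\xi\in D:\|\xi\|\le1\}$.*

*Proof.* Take a sequence $\xi_j=X_j+Z_j$ in this set, with $X_j\in\Delta$ and $Z_j\in\mathfrak k$, along which $h$ tends to its supremum (possibly infinite). The Lie algebra $\mathfrak k$ is compact. After conjugating by $K$, we may therefore assume that all $Z_j$ lie in one maximal abelian subalgebra $\mathfrak t\subset\mathfrak k$.

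Choose a basis $(e_a)$ of $\mathfrak g_{\mathbb C}$ and real linear forms $\alpha_a$ on $\mathfrak t$ with $[Z,e_a]=i\alpha_a(Z)e_a$ for $Z\in\mathfrak t$. Pass to a subsequence such that $X_j\to X$ and each sequence $(\alpha_a-\alpha_b)(Z_j)$ either converges or tends to infinity in absolute value. Write $a\sim b$ in the first case. This is an equivalence relation. Put
$$\mathfrak t_1=\{Z\in\mathfrak t:\alpha_a(Z)=\alpha_b(Z)\text{ whenever }a\sim b\}.$$

Write $Z_j=Z_j'+Z_j''$, with $Z_j''\in\mathfrak t_1$ and $Z_j'$ in a fixed complement of $\mathfrak t_1$ in $\mathfrak t$. The forms $\alpha_a-\alpha_b$ with $a\sim b$ separate the points of this complement. Hence $Z_j'$ converges to some $Z'$. It follows that
$$|(\alpha_a-\alpha_b)(Z_j'')|\to\infty\qquad\text{if }a\not\sim b. \tag{3}$$
So the spaces $V_C=\operatorname{span}(e_a:a\in C)$, where $C$ is an equivalence class, are exactly the weight spaces of $\mathfrak t_1$.

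Let $\bar X$ be the average of $X$ over the compact torus $\overline{\exp\operatorname{ad}\mathfrak t_1}\subset\operatorname{Aut}\mathfrak g$. Then $\bar X\in\Delta$ and $\|\bar X\|\le1$. The operator $\operatorname{ad}\bar X$ is the block-diagonal part of $\operatorname{ad}X$ with respect to $\bigoplus_C V_C$.

Fix a class $C$, and let $\nu_j$ be the common value of $\alpha_a(Z_j'')$ for $a\in C$. In the matrix of $\lambda+i\nu_j-\operatorname{ad}\xi_j$, divide each row $b\notin C$ by $i(\nu_j-\alpha_b(Z_j''))$. By (3), these rows converge to the corresponding rows of the identity matrix. The rows in $C$ converge to those of $\lambda-\operatorname{ad}(X+Z')$. So the determinants converge, locally uniformly in $\lambda$, to
$$\det\big(\lambda-\operatorname{ad}(\bar X+Z')|_{V_C}\big).$$

By Hurwitz's theorem, $\operatorname{ad}\xi_j$ has $\dim V_C$ eigenvalues of the form $i\nu_j+\lambda+o(1)$, where $\lambda$ runs over the roots of this polynomial. By (3), the groups of eigenvalues obtained from different classes are disjoint for large $j$. They therefore exhaust the spectrum. Taking real parts gives $h(\xi_j)\to h(\bar X+Z')$, so the supremum is attained at $\bar X+Z'$. ∎

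**Lemma 5.** *If $h$ does not vanish identically on $D$, then a stationary pair exists.*

*Proof.* Let $\xi$ be a maximum point from Lemma 4. Then $h(\xi)>0$. By homogeneity, $\|\xi\|=1$ and $h(\eta)\le h(\xi)\|\eta\|$ on $D$.

Choose a circle $\Gamma$ in the open right half-plane, centred on the real axis, that encloses all eigenvalues of $\operatorname{ad}\xi$ with positive real part. For $\eta\in\mathfrak g$ near $\xi$, put
$$F(\eta)=\frac1{2\pi i}\oint_\Gamma z\operatorname{tr}\big((z-\operatorname{ad}\eta)^{-1}\big)\,dz .$$
This is the sum of the eigenvalues of $\operatorname{ad}\eta$ inside $\Gamma$. The function $F$ is real and smooth, with $F\le h$ and $F(\xi)=h(\xi)$.

Put $p=dF_\xi/F(\xi)$. For small $t$ and any $\zeta\in\mathfrak g$,
$$F((1+t)\xi)=(1+t)F(\xi),\qquad F(e^{t\operatorname{ad}\zeta}\xi)=F(\xi).$$
Thus $p(\xi)=1$ and $p([\mathfrak g,\xi])=0$. For $\eta\in D$ and small $t>0$,
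$$F(\xi+t\eta)\le h(\xi+t\eta)\le F(\xi)(1+t\|\eta\|).$$
Hence $p(\eta)\le\|\eta\|$, and (2) holds. ∎

*Proof of Theorem A.* Suppose that there is no stationary pair. By Lemma 5, $h(\xi)=h(-\xi)=0$ for all $\xi\in D$. So the eigenvalues of $\operatorname{ad}\xi$ are purely imaginary, and
$$-\kappa(\xi,\xi)=\sum_\lambda|\lambda|^2\ge0\qquad(\xi\in D). \tag{4}$$

We first show, as in [KS, P], that $\kappa|_\Delta=0$. Otherwise, let $X$ maximize $-\kappa(X,X)$ on the unit sphere of $\Delta$, and put $p=\kappa(X,\cdot)/\kappa(X,X)$. This form annihilates $\mathfrak k$ and $[X,\mathfrak g]$. The Cauchy–Schwarz inequality gives $p(Y)\le\|Y\|$ on $\Delta$. So $(X,p)$ is stationary, a contradiction.

Now let $X\in\Delta$ and $Z\in\mathfrak k$. Then $\kappa(Z+tX,Z+tX)$ does not depend on $t$. By (4), the eigenvalues of $\operatorname{ad}(Z+tX)$ are bounded for $t\in\mathbb R$. The coefficients of its characteristic polynomial are therefore bounded polynomials in $t$, so they are constant. This proves (a).

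If $\Delta\subset\mathfrak r$, then the subalgebra $\mathfrak k+\mathfrak r$ contains $D$ and equals $\mathfrak g$, contrary to Lemma 3. So there is a simple quotient $\varphi:\mathfrak g\to\mathfrak s$ with $\varphi(\Delta)\ne0$. By (a), the space $\varphi(\Delta)$ consists of nilpotent elements. In particular $\mathfrak s$ is noncompact. The subalgebra generated by $\varphi(\Delta)$ is normalized by the generating set $\varphi(D)$. It is thus a nonzero ideal, and equals $\mathfrak s$. This proves (b).

Finally, let $\mathfrak g$ be semisimple and $\mathfrak k=0$. If $\Delta$ contains a non-nilpotent element, then (a) fails and a homogeneous extremal exists. Suppose instead that every $\xi\in\Delta$ is nilpotent. Then $\xi\in[\xi,\mathfrak g]$ by the Jacobson–Morozov theorem. So $p([\xi,\mathfrak g])=0$ forces $p(\xi)=0$, and (2) has no solution. ∎

### The simple quotient

Suppose that there is no stationary pair, and take $\varphi$ as in (b). Put $\mathfrak k_s=\varphi(\mathfrak k)$ and $\Delta_s=\varphi(\Delta)$, and let $\kappa_s$ be the Killing form of $\mathfrak s$. We shall use two facts.

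**(F1)** *The space $\varphi(D)$ is $\mathfrak k_s\oplus\Delta_s$, and $\dim\Delta_s\ge2$. The algebra $\mathfrak k_s$ acts faithfully on $\Delta_s$ by skew-symmetric maps. The form $\kappa_s$ is negative definite on $\mathfrak k_s$.*

Indeed, $\mathfrak k_s$ acts on $\mathfrak s$ by skew-symmetric maps for the quotient inner product. The space $\Delta_s$ consists of nilpotent elements and generates $\mathfrak s$, so its centralizer is zero.

**(F2)** *For $Z\in\mathfrak k_s$ and $X\in\Delta_s$, the elements $Z+X$ and $Z$ have the same characteristic polynomial in every finite-dimensional representation of $\mathfrak s$. In particular, $\kappa_s(\Delta_s,\mathfrak k_s+\Delta_s)=0$.*

Indeed, by (a), the eigenvalues of $\operatorname{ad}_{\mathfrak s}(Z+tX)$ lie in a finite set independent of $t$. Weights are rational combinations of roots, so the same holds in any representation. By continuity, the characteristic polynomial is constant in $t$.

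## 4. Proof of Theorem B

For $N\ge4$, consider the real $N\times N$ matrices
$$X=E_{12}+E_{23}+\dots+E_{N-1,N},\qquad Y=E_{N-1,1}-E_{N,2}.$$
Let $\Delta=\operatorname{span}(X,Y)$, let $\mathfrak g$ be the Lie algebra generated by $\Delta$, and let $G$ be the corresponding connected matrix group. Irreducible spaces of nilpotent matrices of this kind are classical; see [MOR].

**Every element of $\Delta$ is nilpotent.** The directed graph of $aX+bY$ has just two simple cycles:
$$1\to2\to\dots\to N-1\to1,\qquad 2\to3\to\dots\to N\to2 .$$
They intersect, have the same length, and have opposite weights $\pm a^{N-2}b$. Hence $\det(\lambda-aX-bY)=\lambda^N$.

**The algebra $\mathfrak g$ is semisimple.** The nonzero $X$-invariant subspaces of $\mathbb C^N$ are the spaces $\operatorname{span}(e_1,\dots,e_j)$. Since $Ye_1=e_{N-1}$ and $Ye_2=-e_N$, no proper one is $Y$-invariant. A Lie algebra of traceless matrices that acts irreducibly on $\mathbb C^N$ is semisimple.

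**The dimensions are unbounded.** We have $Y=[X,E_{N1}]$, and $(\operatorname{ad}X)^{2N-2}E_{N1}$ is a nonzero multiple of $E_{1N}$. Since $\operatorname{ad}X$ is nilpotent, this gives $\dim\mathfrak g\ge2N-2$.

**For $N=4$ we get $\mathfrak{sp}(4,\mathbb R)$.** Both matrices lie in the symplectic algebra of the form $e_1^*\wedge e_4^*-e_2^*\wedge e_3^*$. We compute
$$Y_1=[X,Y]=E_{21}-2E_{32}+E_{43},\qquad Y_2=[X,Y_1]=\operatorname{diag}(1,-3,3,-1).$$
Decompose $X$ and $Y_1$ into eigenvectors of $\operatorname{ad}Y_2$. This shows that $\mathfrak g$ contains
$$E_{12}+E_{34},\qquad E_{23},\qquad E_{21}+E_{43},\qquad E_{32}.$$
These are root vectors for the simple roots and their negatives, so they generate $\mathfrak{sp}(4,\mathbb R)$.

**The isometry algebra is $\mathfrak g$.** Give $\Delta$ any inner product, and let $M=G$ carry the resulting left-invariant structure. Let $\mathfrak a$ be the Lie algebra of $\operatorname{Isom}M$, and let $\mathfrak h$ be the isotropy algebra at the identity. Then $\mathfrak a=\mathfrak g\oplus\mathfrak h$ as a vector space. By [CL, Corollary 1.8], $\mathfrak h$ embeds in $\mathfrak{so}(\Delta)$, so $\dim\mathfrak h\le1$.

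Suppose that $\dim\mathfrak h=1$. By complete reducibility, $\mathfrak a=\mathfrak g\oplus\mathbb Rz$ with $[\mathfrak g,z]=0$. Then $\mathfrak h=\mathbb R(z+W)$ for some $W\in\mathfrak g$. Invariance of the distribution gives
$$[W,\Delta]=[z+W,\Delta]\subset(\mathfrak h+\Delta)\cap\mathfrak g=\Delta .$$
The map $\operatorname{ad}W|_\Delta$ is the isotropy action, so it is nonzero and skew-symmetric. Hence $\operatorname{Ad}(\exp tW)$ acts transitively on the lines of $\Delta$, and $X$ is conjugate to a multiple of $Y$. This is impossible, because $Y^2=0$ and $X^2\ne0$.

So every one-parameter group of isometries consists of left translations. By the last assertion of Theorem A, there is no homogeneous extremal. ∎

## 5. Proof of Theorem C

If a stationary pair exists, we are done. Otherwise take the simple quotient of Section 3. By (F1), $\dim\Delta_s=2$ and $\dim\mathfrak k_s\le1$.

Let $X,Y$ be any orthonormal basis of $\Delta_s$. Put $Y_j=(\operatorname{ad}X)^jY$, and let $m$ be the largest index with $Y_m\neq0$. Since $\Delta_s$ generates $\mathfrak s$, we have $m\ge1$. Set
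$$U=\mathfrak k_s+\operatorname{span}(Y_0,\dots,Y_m).$$
If $\mathfrak k_s\ne0$, it is spanned by an element $Z$ with $[X,Z]=Y$. In either case, $U$ is a cyclic subspace for the nilpotent operator $\operatorname{ad}X$. The kernel of $\operatorname{ad}X$ on $U$ is therefore $\mathbb RY_m$.

We claim that $X\notin U$. Otherwise $X=cY_m$ with $c\ne0$, and $H=-2cY_{m-1}$ satisfies $[H,X]=2X$. If $m=1$, this contradicts the nilpotency of $Y$.

If $m\ge2$, then $H\in[X,\mathfrak s]$. Morozov's lemma [B, Ch. VIII, §11] states that the conditions $[H,X]=2X$ and $H\in[X,\mathfrak s]$ imply that $H$ is the neutral element of an $\mathfrak{sl}_2$-triple containing $X$. So $\operatorname{ad}H$ has integer eigenvalues, and $\kappa_s(H,H)>0$. On the other hand,
$$\kappa_s(Y_{m-1},Y_{m-1})=-\kappa_s(Y_{m-2},Y_m)=-c^{-1}\kappa_s(Y_{m-2},X)=0,$$
because $X$ is $\kappa_s$-orthogonal to $Y$ and to $[X,\mathfrak s]$. This contradiction proves the claim.

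Choose $p\in\mathfrak s^*$ with $p(X)=1$ and $p(U)=0$. Since $U$ is $\operatorname{ad}X$-invariant, (1) holds with $\xi=X$ for $\eta=X$, for $\eta=Y$, and for $\eta\in\mathfrak k_s$. Lemmas 2 and 1 now give a homogeneous geodesic of $M$. ∎

For $N=4$ in Section 4, this proof shows that *every* horizontal one-parameter subgroup is a normal geodesic, although none has a homogeneous normal lift.

## 6. Proof of Theorem D

Suppose that $\dim M\le9$ and that there is no stationary pair. Take the simple quotient of Section 3, and put
$$n=\dim\Delta_s,\qquad d=\dim\mathfrak s-\dim\mathfrak k_s\le9 .$$
Let $\ell$ be the positive index of $\kappa_s$. It is the dimension of the symmetric space of $\mathfrak s$.

By (F1) and (F2), the space $\Delta_s$ is totally isotropic in $\mathfrak k_s^\perp$, which has signature $(\ell,d-\ell)$. Thus
$$2\le n\le d-\ell,\qquad \mathfrak k_s\subset\mathfrak{so}(n). \tag{5}$$
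In particular $\ell\le7$. By the classification of real simple Lie algebras [H, Ch. X], $\mathfrak s$ is one of
$$\mathfrak{so}(\ell,1),\qquad \mathfrak{su}(3,1),\qquad \mathfrak{sp}(4,\mathbb R),\qquad \mathfrak{su}(2,1),\qquad \mathfrak{sl}(3,\mathbb R).$$

We treat these in turn, using their standard representations. Write $\Delta_{\mathbb C}$ for the complexification of $\Delta_s$. The identities in (F2) are polynomial, so they persist after complexification. We also use that $\operatorname{tr}(AB)=\operatorname{tr}(A^2B)=0$ for all $A,B$ in a linear space of nilpotent matrices.

### Case 1: $\mathfrak{so}(\ell,1)$

Every nonzero nilpotent element has the form
$$u\wedge w:\ x\mapsto\langle w,x\rangle u-\langle u,x\rangle w,$$
where $u$ is null and $w\perp u$ is spacelike.

Suppose that $\Delta_s$ contains $A=u\wedge w$ and $A'=u'\wedge w'$ with $u,u'$ independent. Then $\langle u,u'\rangle\ne0$. Adding a multiple of $u$ to $w$ and a multiple of $u'$ to $w'$, we may assume that $w$ and $w'$ are orthogonal to both $u$ and $u'$. Now $\operatorname{tr}(AA')=0$ gives $w\perp w'$. So $A+A'$ cyclically permutes the lines spanned by $u,w',u',w$, and is not nilpotent.

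Hence all nonzero elements of $\Delta_s$ have the same null line $\mathbb Ru$. They commute, so they do not generate $\mathfrak s$.

### Case 2: $\mathfrak{su}(3,1)$

Here $\ell=6$. By (5), $n\le3$ and $\dim\mathfrak k_s\le3$. So $d\ge12$, a contradiction.

### Case 3: $\mathfrak{sp}(4,\mathbb R)$

Here $\ell=6$, so $d\in\{8,9\}$ and $n\le3$. Since $\mathfrak{so}(3)$ has no two-dimensional subalgebra, $\dim\mathfrak k_s=1$.

We can therefore choose $T\in i\mathfrak k_s$ and elements $X_+,X_-,X_0$ spanning $\Delta_{\mathbb C}$ such that
$$[T,X_\pm]=\pm X_\pm,\qquad [T,X_0]=0,\qquad X_-=\overline{X_+}.$$
We take $X_0=0$ if $n=2$.

Put $R=(\lambda-T-X_0)^{-1}$ on $\mathbb C^4$. By (F2), $\det(\lambda-T-X_0-sX_+-tX_-)$ is independent of $s$ and $t$. Taking the coefficient of $st$ in its logarithm gives
$$\operatorname{tr}(RX_+RX_-)=0. \tag{6}$$
This remains true when $X_0$ is replaced by any multiple of it.

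The space $\Delta_{\mathbb C}$ acts irreducibly on $\mathbb C^4$. So the distinct eigenvalues of the diagonalizable matrix $T$ form a progression with step $1$. The spectrum is also symmetric about $0$. This leaves three possibilities. Let $\omega$ denote the symplectic form.

*Spectrum $(\frac32,\frac12,-\frac12,-\frac32)$.* The matrix $X_0$ is diagonal and nilpotent, hence zero. The residue of (6) at $\lambda=\frac32$ is the product of the entries of $X_+$ and $X_-$ joining the first two eigenlines. So one of these entries vanishes, contradicting irreducibility.

*Spectrum $(1,0,0,-1)$.* Let $e$ and $f$ be eigenvectors for $1$ and $-1$. Both are killed by $X_0$. The vectors $v=X_-e$ and $v'=X_+f$ lie in the plane $\ker T$, and are nonzero by irreducibility. On this plane, $X_+$ is a nonzero multiple of $\omega(v',\cdot)e$. The residue of (6) at $\lambda=1$ gives
$$\omega(v',(1-cX_0)^{-1}v)=0\qquad\text{for all }c .$$
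Hence $v'$ and $X_0v$ are multiples of $v$. So $\operatorname{span}(e,v,f)$ is invariant, a contradiction.

*Spectrum $(\frac12,\frac12,-\frac12,-\frac12)$.* Let $V_\pm$ be the eigenplanes. The maps $X_\pm:V_\mp\to V_\pm$ are nonzero and have equal rank. This rank is one, because $X_++X_-$ is nilpotent. Thus $X_\pm$ is a nonzero multiple of $\omega(v_\pm,\cdot)v_\pm$ for some $v_\pm\in V_\pm$. Equation (6) becomes
$$\omega(v_+,Rv_-)\,\omega(v_-,Rv_+)=0 .$$
One factor vanishes identically in $\lambda$. In either case,
$$\omega(v_+,v_-)=\omega(v_+,X_0v_-)=\omega(v_-,X_0v_+)=0 .$$
The form $\omega$ pairs $V_+$ and $V_-$ nondegenerately, so $X_0v_\pm\in\mathbb Cv_\pm$. Hence $\operatorname{span}(v_+,v_-)$ is invariant, a contradiction.

### Case 4: $\mathfrak{su}(2,1)$ and $\mathfrak{sl}(3,\mathbb R)$

We show that $M$ has a one-parameter group of isometries not contained in $G$.

*Step 1: normal form.* The space $\Delta_{\mathbb C}$ is an irreducible space of nilpotent $3\times3$ matrices. Such a space is known to be unique up to conjugacy (see [F]). We include the short proof.

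If all its elements had square zero, they would anticommute and have a common kernel. So we may assume that $X=E_{12}+E_{23}\in\Delta_{\mathbb C}$. For any $Y=(y_{ij})\in\Delta_{\mathbb C}$, the trace identities give $y_{31}=0$ and $y_{32}=-y_{21}$. By irreducibility, we can choose $Y$ with $y_{21}=1$.

The vector $Y^2e_1\in\ker Y$ has third coordinate $-1$. After conjugating by a polynomial in $X$, we may therefore assume that $Ye_3=0$. The upper left $2\times2$ block of $Y$ is then nilpotent, so it equals $\left(\begin{smallmatrix}a&-a^2\\1&-a\end{smallmatrix}\right)$. Since $0=\operatorname{tr}(XY^2)=a$, we get $Y=E_{21}-E_{32}$.

Modulo $X$ and $Y$, any element of $\Delta_{\mathbb C}$ is a strictly upper triangular matrix $A$ with $A_{12}=0$. The identities $\operatorname{tr}(AY)=\operatorname{tr}(AY^2)=0$ force $A=0$. Thus $\Delta_{\mathbb C}=\operatorname{span}(X,Y)$.

*Step 2: the normalizer.* Put $T=E_{11}-E_{33}$ and $\mathfrak l=\operatorname{span}(T,E_{13},E_{31})$. We have
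$$[T,X]=X,\qquad [T,Y]=-Y,\qquad [E_{13},Y]=-X,\qquad [E_{31},X]=-Y,$$
and $[E_{13},X]=[E_{31},Y]=0$. So the connected group $L$ of $\mathfrak l$ acts on $\Delta_{\mathbb C}$ as $\mathrm{SL}(\Delta_{\mathbb C})$. Moreover,
$$\det(T+aX+bY)=2ab. \tag{7}$$

Every inner automorphism of $\mathfrak{sl}(3,\mathbb C)$ that preserves $\Delta_{\mathbb C}$ has determinant $1$ on it. Indeed, after composition with an element of $L$, it acts on $\Delta_{\mathbb C}$ as a scalar $c$. It then fixes $T$, because the centralizer of $\Delta_{\mathbb C}$ is zero. Now (7) gives $c^2=1$.

Consequently the normalizer of $\Delta_{\mathbb C}$ is $\mathfrak l$. The normalizer of $\Delta_s$ in $\mathfrak s$ is a real form of $\mathfrak l$, and it maps isomorphically onto $\mathfrak{sl}(\Delta_s)$. So some $W\in\mathfrak s$ acts on $\Delta_s$ by a nonzero skew-symmetric map. By (F1), $\mathfrak k_s\subset\mathbb RW$.

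The element $W$ is $L$-conjugate to a nonzero multiple of $T$. By (7) and (F2), $W\notin\mathfrak k_s$. Hence $\mathfrak k_s=0$ and $d=8$.

*Step 3: the additional isometries.* Let $\mathfrak i=\ker\varphi$. Then $\mathfrak k\subset\mathfrak i$ and $\dim\mathfrak i/\mathfrak k\le1$. The skew-symmetric action of $\mathfrak k$ is trivial on $\mathfrak g/\mathfrak i$ and on $\mathfrak i/\mathfrak k$, hence on $\mathfrak g/\mathfrak k$. So $\mathfrak k$ is an ideal, and $\mathfrak k=0$ by effectiveness.

If $\dim\mathfrak i=1$, then $\mathfrak g\cong\mathfrak s\oplus\mathbb R$. The abelian quotient $\mathbb R$ has a stationary pair, which lifts by Lemma 2. This is excluded, so $\mathfrak g=\mathfrak s$.

For $k\in K$, the automorphism $\operatorname{Ad}k$ is inner and acts orthogonally on $\Delta$. By Step 2, it acts as a rotation. It therefore commutes with $\operatorname{ad}W$ on $\Delta$, and so $(\operatorname{Ad}k)W=W$.

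The maps
$$gK\mapsto g\exp(tW)K$$
are thus well defined. They are isometries, because $\operatorname{ad}W$ preserves $\Delta$ and is skew-symmetric on it. They form a nontrivial one-parameter group commuting with $G$. Since $G$ is the identity component of $\operatorname{Isom}M$, this group is central in $G$. This contradicts the simplicity of $\mathfrak g$. ∎
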